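\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sD}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}

\title[Planar rarefaction waves of arbitrary strength]{Stability and sharp decay of planar rarefaction waves of arbitrary strength for the Navier--Stokes--Fourier system in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q30, 35L65; Secondary 76N10, 35B40}
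\keywords{Navier--Stokes--Fourier system, strong rarefaction waves, nonlinear stability, optimal decay, duality}

\begin{document}

\begin{abstract}
We prove that planar rarefaction waves of any strength are nonlinearly stable for the Navier--Stokes--Fourier system of an ideal polytropic gas in $\R^3$. The perturbation of a slowly varying profile need only be small in $H^3(\R^3)$, with no weight, integrability or zero-mass condition. The uniform distance from the solution to the Euler fan is bounded above and below by multiples of $t^{-1/2}\log t$. The distance to the planar viscous wave is $O(t^{-3/4+\epsilon})$ for every $\epsilon>0$. For perturbations integrable in the transverse variables this improves to $O(t^{-5/4+\epsilon})$, and stability also holds in $\R^2$. All exponents are optimal in their classes of data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The physical system and background}

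We consider a viscous, heat-conducting ideal gas in $\R^n$, $n=2,3$. Its state $U=(\rho,u,\theta)$ satisfies
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&D_t\rho+\rho\Div u=0,\\
&\rho D_tu+\nabla p=\mu\Delta u+(\mu+\lambda_v)\nabla\Div u,\\
&c_v\rho D_t\theta+p\Div u=\kappa\Delta\theta+\tau:\nabla u,
\end{aligned}\right.
\end{equation}
where $D_t=\p_t+u\cdot\nabla$, $p=R_g\rho\theta$, $c_v=R_g/(\gamma-1)$ and $\tau=\mu(\nabla u+\nabla u^\top)+\lambda_v(\Div u)I$. The constants satisfy $\gamma>1$, $R_g,\mu,\kappa>0$ and $2\mu+3\lambda_v\ge0$. We put $c_p=\gamma c_v$, $\nu=2\mu+\lambda_v$ and $x=(x_1,x_\perp)$.

In one dimension, the stability of rarefaction waves goes back to Matsumura and Nishihara \cite{MN} and Liu and Xin \cite{LX}. Nishihara, Yang and Zhao \cite{NYZ} treated strong waves with slowly varying profiles. These results give no rate. For weak waves of strictly parabolic systems, Szepessy and Zumbrun \cite{SZ} found error waves of size $t^{-1/2}\log t$ in linearly degenerate fields and $(\log t/t)^{1/2}$ in genuinely nonlinear transversal fields. He, Huang, Liu and Xu recently obtained rates for weak waves under $H^2(\R)$ perturbations, both for isentropic flow \cite{HHLX1} and for parabolic systems \cite{HHLX2}.

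In several dimensions, Xin \cite{Xin} treated scalar equations, and Li, Wang and Wang \cite{LWW} treated \eqref{NSF} on $\R\times\mathbb T^2$. Stability in $\R^3$ was proved recently for contact waves \cite{HLWX,LL} and for weak shocks \cite{HX}. The closest work is that of Duan, Huang, Li and Xu \cite{DHLX}. They proved stability of \emph{weak} rarefaction waves in $\R^3$ under perturbations that have zero mass, momentum and energy and are small in $H^3$ with weight $\langle x\rangle^{m_0}$, $m_0>5/2$. In their theorem the solution approaches the planar viscous wave at the rate $t^{-11/25}$, and that wave approaches the fan at the rate $t^{-12/25}$.

We remove the restriction on the strength, the weight and the zero-mass condition, and we determine the exact order of convergence to the fan.

\subsection{Formulation of the planar wave and main result}

Let $U_-=(\rho_-,0,\theta_-)$ have sound speed $c_-$. For $w\ge c_-$, let $V(w)$ be the state with the entropy of $U_-$, velocity $\frac2{\gamma+1}(w-c_-)e_1$ and sound speed $c_-+\frac{\gamma-1}{\gamma+1}(w-c_-)$. The 3-rarefaction fan of strength $\delta>0$ is
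\[
U^R(t,x)=V(W^R(x_1/t)),\qquad W^R(\xi)=\min\{\max\{\xi,c_-\},c_-+\delta\}.
\]
Given a smoothing parameter $b>0$, define a solution $w(t,x_1)$ of the inviscid Burgers equation by
\[
w\bigl(t,\xi+(1+t)w_0(\xi)\bigr)=w_0(\xi),\qquad w_0(\xi)=c_-+\frac{2\delta}\pi\int_{-\infty}^{b\xi}\frac{dz}{(1+z^2)^2}.
\]
Let $U_b(t,x_1)$ be the planar solution of \eqref{NSF} with datum $V(w(0,x_1))$. This is the background used in \cite{DHLX}, where $b$ is called $e$. We write $L^1_\perp L^2_1=L^1(\R^{n-1}_{x_\perp};L^2(\R_{x_1}))$.

\begin{theorem}\label{main}
Fix the physical constants, $U_-$ and any $A\ge1$. There is $\eta_*>0$ such that, if
\begin{equation}\label{slow}
0<\delta\le A,\qquad 0<b\le A,\qquad \delta b\le\eta_*,
\end{equation}
then $U_b$ is global and there is $\varepsilon_*>0$ with the following property. Suppose that either
\begin{enumerate}
\item[(I)] $n=3$ and $N_0=\|Z_0\|_{H^3}\le\varepsilon_*$, in which case put $\vartheta=0$; or
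\item[(II)] $n\in\{2,3\}$ and $N_0=\|Z_0\|_{H^3}+\|(Z_0,\nabla Z_0)\|_{L^1_\perp L^2_1}\le\varepsilon_*$, in which case put $\vartheta=(n-1)/4$.
\end{enumerate}
Then \eqref{NSF} has a unique global strong solution $U=U_b+Z$ with $Z(0)=Z_0$, positive density and temperature, $Z\in C([0,\infty);H^3)$ and $(Z_u,Z_\theta)\in L^2_{\rm loc}([0,\infty);H^4)$. For every $\epsilon>0$ and $0\le k\le3$,
\begin{equation}\label{decay}
\|\nabla^kZ(t)\|_{L^2}\le C_\epsilon N_0(1+t)^{-\vartheta-k/2+\epsilon},\qquad
\|Z(t)\|_{L^\infty}\le C_\epsilon N_0(1+t)^{-\vartheta-n/4+\epsilon}.
\end{equation}
For all large $t$,
\begin{equation}\label{sharp}
\frac{\log t}{C\sqrt t}\le\|U(t)-U^R(t)\|_{L^\infty}\le\frac{C\log t}{\sqrt t},\qquad
\|(u-u^R,p-p^R)(t)\|_{L^\infty}\le C\sqrt{\frac{\log t}t}.
\end{equation}
The constants $\varepsilon_*,C,C_\epsilon$ may depend on $\delta$ and $b$, but not on $Z_0$.
\end{theorem}

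\begin{remark}
Condition \eqref{slow} allows any $\delta$ when $b$ is small, and any $b$ when $\delta$ is small. The data of \cite{DHLX} fall under (II). For them the exponent $11/25$ becomes $5/4-\epsilon$, and $t^{-12/25}$ becomes the exact order $t^{-1/2}\log t$.
\end{remark}

\begin{remark}
The exponent $\vartheta+n/4$ cannot be increased. Letting the amplitude tend to zero and then translating the data to $x_1=-\infty$ transfers any such bound to the linearization at $U_-$. There divergence-free velocities solve the heat equation, and data $t^{-\vartheta-n/4}v(x/\sqrt t)$ saturate \eqref{decay}. We do not decide whether $t^\epsilon$ can be replaced by a power of $\log t$, whether compactly supported data decay faster, or whether (I) suffices when $n=2$.
\end{remark}

\subsection{Main difficulties}

A planar residual is not in $L^2(\R^n)$, so one must perturb the exact solution $U_b$. The fan emits entropy and backward sound at a rate of order $1/t$. One therefore expects $\p_1U_b$ to contain terms of size $t^{-1}\log t$ with no favorable sign. An $L^2$ estimate and Gronwall's inequality would then lose $\exp(C\log^2t)$.

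The remedy in \cite{DHLX} is a weighted $\dot H^{-1}$ energy. In that norm only expansion is harmful, and expansion obeys a one-sided bound of size $1/t$. But the norm is infinite for general $H^3$ data, and its growth is offset there by transverse decay coming from the weight and the zero-mass condition. For strong waves there is the further problem that the couplings between the characteristic families are not small.

\subsection{Main ideas and proof outline}

We measure the perturbation in the dual of $\|h\|_{L^2}+L\|\nabla h\|_{L^2}$, where $L\approx t^{1/2+\epsilon}$. This norm is finite on $L^2$. The time derivative of $L^2$ cancels the growth due to expansion. Compression matters only in the $L^2$ part, where one integration by parts costs the integrable factor $t^{-1/2}L^{-1}\log t$. The estimate is proved for a parabolic dual system, so that it is local and needs no elliptic inversion. A separate lemma recovers three derivatives at the scale $t^{1/2-\epsilon}$. For the planar wave, we replace smallness of $\delta$ by largeness of the initial time scale.

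Several tools come from earlier work. From \cite{DHLX} we take the exact background, the pairing of a negative norm with one-sided slope bounds, monotone phase weights, the corrected entropy, and the scheme of weighted $L^1$, exterior and interaction estimates. The first-order correction of the viscosity is that of \cite{DHLX,LSWX}; compare \cite{HZ}. Weighting the entropy separately from velocity and pressure appears in \cite{HLWX}. Weights transported along characteristics go back to \cite{Go,Al}. No estimate from these papers is assumed.

Section~\ref{s2} constructs $U_b$. Section~\ref{s3} proves the slope bounds and the sharp planar rate. Section~\ref{s4} treats the linearized problem, and Section~\ref{s5} proves Theorem~\ref{main}.

\subsection{Notation and thermodynamic coordinates}

We put $T=t+T_0$, with $T_0\ge2$ chosen in Section~\ref{s2}. We write $\|\cdot\|_p$ for the $L^p$ norm, $c_0$ for small positive constants, $Z^{II}=(Z_u,Z_\theta)$, and
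\[
\|Z\|_{H^m_\ell}=\|Z\|_2+\ell^m\|\nabla^mZ\|_2.
\]
The dual of $H^1_\ell$ is $H^{-1}_\ell$. A bound $f\lesssim T^{s+}$ means that $f\le C_\eta T^{s+\eta}$ for every $\eta>0$.

Let $\alpha=(\gamma-1)/2$, $\beta=(1+\alpha)/2$, $\beta_1=(1-\alpha)/2$, and define $c,\varpi,\sigma$ by
\[
\rho=\rho_-(c/c_-)^{1/\alpha}e^{-\sigma},\qquad\theta=\theta_-(c/c_-)^2e^\sigma,\qquad\varpi=c/\alpha.
\]
Then $c$ depends only on $p$, and $c_p\sigma$ is the entropy relative to $U_-$. With $H=(\kappa\Delta\theta+\tau:\nabla u)/(c_p\rho\theta)$, system \eqref{NSF} becomes
\begin{equation}\label{pus}
D_t\varpi+c\Div u=cH,\qquad D_tu+ce^\sigma\nabla\varpi=\frac{\mu\Delta u+(\mu+\lambda_v)\nabla\Div u}\rho,\qquad D_t\sigma=H.
\end{equation}
Put $d_0=\kappa/(c_p\rho)$. At a constant state with $\sigma=0$, the linearization for a variation $Y=(\phi,\psi,\zeta)$ of $(\varpi,u,\sigma)$ is $D_tY+\mathcal AY=\mathcal BY$, where
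\begin{align*}
\mathcal AY&=(c\Div\psi,\ c\nabla\phi,\ 0),\\
\mathcal BY&=\bigl(d_0\Delta(c\zeta+2\alpha\phi),\ \rho^{-1}(\mu\Delta\psi+(\mu+\lambda_v)\nabla\Div\psi),\ c^{-1}d_0\Delta(c\zeta+2\alpha\phi)\bigr).
\end{align*}
For a parameter $k_0$, let $KY=(0,\ k_0c^{-1}\nabla\phi-d_0\nabla\zeta,\ 2\alpha d_0c^{-2}\Div\psi)$. Direct calculation gives
\begin{equation}\label{corr}
(\mathcal B+[\mathcal A,K])Y=\Bigl((2\alpha d_0+k_0)\Delta\phi,\ \frac\mu\rho\Delta\psi+\Bigl(\frac{\mu+\lambda_v}\rho-k_0\Bigr)\nabla\Div\psi,\ d_0\Delta\zeta\Bigr).
\end{equation}
Up to third derivatives, this is the diffusion operator in the equation for $Y+KY$.

\section{Construction and decay of the planar wave}\label{s2}

\subsection{The mollified Burgers profile}

For planar functions we write $x$ for $x_1$. Fix an even $\varphi\ge0$ in $C_c^\infty(-1,1)$ with integral one, let $\varphi_r=r^{-1}\varphi(\cdot/r)$, and put
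\[
W=\varphi_{\sqrt T}*w,\qquad R=W_t+WW_x.
\]

\begin{lemma}\label{profile}
Suppose that $\delta\le A$, $T_0\ge1/b$ and $\delta bT_0\le A$. With constants independent of $\delta,b,T_0$, and with $C_1$ large,
\begin{gather}
0\le W_x\le A/T,\qquad\|W_x\|_1=\delta,\qquad\|\p_x^k(W_{xx},R)\|_p\le C_kT^{-\frac{3+k}2+\frac1{2p}},\label{W1}\\
|W_{xx}|+|R|+W_x^2\le CT_0^3|x|^{-5}\qquad(|x|\ge C_1T).\label{W2}
\end{gather}
With constants depending on $\delta,b,T_0$, and for large $t$,
\begin{equation}\label{W3}
|\p_x^k(W-c_-)|\le C_kT^{-3-k/2}\quad(x\le c_-t/2),\qquad\|W-W^R(\cdot/t)\|_\infty\le Ct^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
At $x=\xi+(1+t)w_0(\xi)$ we have $w_x=w_0'/(1+(1+t)w_0')$ and $w_{xx}=w_0''/(1+(1+t)w_0')^3$. Thus $0<w_x\le A/T$. Since $w_x$ has a single maximum, $\|w_{xx}\|_1\le2A/T$. Write $x\varphi=\hat\varphi'$ with $\hat\varphi\in C_c^\infty(-1,1)$. Then
\[
R=-\tfrac12\hat\varphi_{\sqrt T}*w_{xx}-\tfrac12\iint\varphi_{\sqrt T}(x-y)\varphi_{\sqrt T}(x-y')(w(y)-w(y'))(w_x(y)-w_x(y'))\,dy\,dy'.
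\]
Hence $|\p_x^k(W_{xx},R)|\le C_kT^{-(k+1)/2}\int_{|y-x|\le\sqrt T}|w_{xx}|\,dy$, which gives \eqref{W1}. The tail bounds follow from $|w_0^{(j)}(\xi)|\le C\delta b^{-3}|\xi|^{-3-j}$, $j=1,2$. Finally, $|W-w|\le AT^{-1/2}$. Separating the cases $|\xi|\le t^{1/4}$ and $|\xi|>t^{1/4}$ gives $|w-W^R(x/t)|\le Ct^{-3/4}$.
\end{proof}

\subsection{Derivative estimates below the diffusive scale}

The next lemma is used in dimensions one, two and three. Its proof is a rescaled form of Kawashima's energy method \cite{Ka}.

\begin{lemma}\label{slave}
Let $m\ge1$, $0<a<1/2$, $\ell=T^a$ and $|\varsigma|\le1$. Let $\bar U(t,x_1)$ satisfy the equations for $\p_t(\rho,u,\theta)$ with residual $\mathcal R$, and let $U=\bar U+Z$ solve \eqref{NSF} on $[s,t]$. Suppose that $U,\bar U$ stay in a fixed compact set of positive states, and that
\[
|\p_1^j\bar U|\le C_j\ell^{-j-1}\quad(j\ge1),\qquad|\nabla Z|\le C_0\ell^{-2}.
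\]
Then, with $C$ independent of $s,t,T_0$,
\begin{equation}\label{sl}
\sup_{[s,t]}T^\varsigma\|Z\|_{H^m_\ell}\le C\bigl(T^\varsigma\|Z\|_{H^m_\ell}\bigr)(s)+C\sup_{[s,t]}T^\varsigma\bigl(\|Z\|_2+\ell^2\|\mathcal R\|_{H^m_\ell}\bigr).
\end{equation}
If $\mathcal R=0$, the same holds for every solution $Z$ of the linearization at $\bar U$.
\end{lemma}

\begin{proof}
Write \eqref{NSF} as $U_t+A_j\p_jU=\p_j(B_{jl}\p_lU)+Q[\nabla U,\nabla U]$. The coefficients depend on $U$, the density rows of $B,Q$ vanish, and $B$ acts only on $(u,\theta)$. A derivative $Z_k$ of order $k\in\{m-1,m\}$ satisfies
\[
\p_tZ_k+A_j\p_jZ_k-\p_j(B_{jl}\p_lZ_k)=G_k+\p_jH_{kj}-\p^k\mathcal R,
\]
where $H_{kj}$ has no density component. For $k\ge1$ we put the terms from $Q$ into $H_{kj}$.

Apart from the $Q$ terms when $k=0$, which are smaller, each term of $G_k,H_{kj}$ is a bounded function times a product with $k+1$ derivatives in all. The product contains either a derivative of $\bar U$ and a factor from $Z$, or at least two differentiated factors $Z$. After rescaling $x$ by $\ell$, the function $\nabla Z$ and all derivatives of $\bar U$ are $O(\ell^{-1})$. The Gagliardo--Nirenberg--Moser inequalities therefore give
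\[
\|G_k\|_2+\|H_{kj}\|_2\le C\ell^{-k-2}\|Z\|_{H^m_\ell},\qquad\|\nabla H_{m-1,j}\|_2\le C\ell^{-m-2}\|Z\|_{H^m_\ell}.
\]
The same bounds hold for the linearized equation, by the Leibniz rule.

We use the symmetrizer $A_0=\operatorname{diag}(R_g/\rho,\rho I/\theta,c_v\rho/\theta^2)$. The matrix $\p_tA_0$ is $O(\ell^{-2})$ except for a multiple of $\Delta\theta$. That term acts only on $Z_m^{II}$, and we integrate it by parts. Put $X=\ell^{-2m-2}(\|Z\|_{H^m_\ell}^2+\ell^4\|\mathcal R\|_{H^m_\ell}^2)$. Summing over derivatives of the indicated orders, we obtain
\begin{align}
\frac d{dt}\langle A_0Z_m,Z_m\rangle+c_0\|\nabla^{m+1}Z^{II}\|_2^2&\le CX,\label{top}\\
\frac d{dt}\langle Z_{m-1,u},\nabla Z_{m-1,\rho}\rangle+c_0\|\nabla^mZ_\rho\|_2^2&\le C\|\nabla^mZ^{II}\|_{H^1}^2+CX.\notag
\end{align}
These calculations are justified by mollification. Define
\[
E=\ell^{2m}\bigl(\langle A_0Z_m,Z_m\rangle+\Gamma\ell^{-2}\langle Z_{m-1,u},\nabla Z_{m-1,\rho}\rangle\bigr).
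\]
For any $\Gamma_1$, interpolation gives $\Gamma_1\ell^{-2}\|\nabla^mZ^{II}\|_2^2\le\frac{c_0}2\|\nabla^{m+1}Z^{II}\|_2^2+C_{\Gamma_1}\ell^{-2m-2}\|Z\|_2^2$. Choose $\Gamma$ large and then $T_1$ large. For $T\ge T_1$,
\[
E'+\ell^{-2}\|Z\|_{H^m_\ell}^2\le C\ell^{-2}\bigl(\|Z\|_2^2+\ell^4\|\mathcal R\|_{H^m_\ell}^2\bigr),
\]
while $|E|\le C\|Z\|_{H^m_\ell}^2$ and $c_0\|Z\|_{H^m_\ell}^2\le E+C\|Z\|_2^2$. Since $T^{-1}=o(\ell^{-2})$, this inequality can be multiplied by $T^{2\varsigma}$ and integrated to give \eqref{sl}. For $T\le T_1$, use \eqref{top} and Gronwall's inequality.
\end{proof}

\subsection{Characteristic interactions and decay}

For $U_b$, put $q=(q_+,q_-,q_0)=(u+\varpi,u-\varpi,\sigma)$. The associated speeds are
\[
\lambda_\pm=u\pm c=\beta q_\pm+\beta_1q_\mp,\qquad\lambda_0=u.
\]
With $G_\pm=c(e^\sigma-1)\varpi_x$ and $G_0=0$, \eqref{pus} gives
\begin{equation}\label{q}
\p_tq_i+\lambda_i\p_xq_i+G_i=O(|q_{xx}|+|q_x|^2).
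\end{equation}
In \eqref{corr}, take $k_0=\nu/(2\rho)-\alpha d_0$. Both acoustic diffusion coefficients then equal $d_\pm=\nu/(2\rho)+\alpha d_0$. Hence there is a smooth matrix $K(q)$ such that $\tilde q=q+K(q)q_x$ satisfies
\begin{equation}\label{qt}
\p_t\tilde q_i+\lambda_i\p_x\tilde q_i-d_i\p_x^2\tilde q_i=F_i-G_i.
\end{equation}
Here $F_i$ is a sum of smooth functions of $q$ times monomials of the types $q_x^2$, $\sigma q_{xx}$, $q_{xxx}$, $q_xq_{xx}$, $q_x^3$.

The coordinates of $V(W)$ are $\bar q_+=c_-/\alpha+(W-c_-)/\beta$, $\bar q_-=-c_-/\alpha$ and $\bar q_0=0$. Put $z=q-\bar q$ and $\tilde z=\tilde q-\bar q$. Then $\lambda_+-W=\beta z_++\beta_1z_-$.

\begin{proposition}\label{planar}
Under \eqref{slow} with $\eta_*$ small, $U_b$ is global and smooth, and stays in a compact set of positive states. For all $k,l\ge0$ and $1\le p\le\infty$,
\begin{gather}
\|z\|_1\le C\log T,\qquad\|\p_x^kz\|_p\lesssim T^{-\frac{k+1}2+\frac1{2p}+},\qquad|z|\le C/T\quad(|x|\ge2C_1T),\label{z}\\
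\int_t^{t+T}\|\p_x^kz_i\,\p_x^lz_j\|_\infty\,ds\lesssim T^{-\frac{k+l+1}2+}\qquad(i\ne j).\label{int}
\end{gather}
\end{proposition}

\begin{proof}
We fix a small $\epsilon>0$, then a large $T_*$, then a small $\eta_*\le1/T_*$. Put $T_0=\max\{T_*,1/b\}$, so that Lemma~\ref{profile} applies. In Steps 1--5, constants are independent of $T_*,\delta,b$. We write $\preceq$ for an inequality up to a factor $CT^{C'\epsilon}$, where $C'$ depends only on the number of derivatives.

\smallskip\noindent\emph{Step 1: The bootstrap.}
Since $\varphi$ is even, $\|\p_x^kz(0)\|_p\le CT_0\|\p_x^{k+2}w(0)\|_p\le CT_0\delta b^{k+2-1/p}$. For $k\le8$, this is at most $CT_0^{-k-1+1/p}$. That is clear when $T_0=1/b$, and it follows from the choice of $\eta_*$ when $T_0=T_*$. Let $\ell=T^{1/2-3\epsilon}$ and assume on an initial interval that
\begin{equation}\label{boot}
\|z\|_1\le T^\epsilon,\qquad\|z\|_2\le T^{-1/4+\epsilon},\qquad\|z_x\|_\infty\le\ell^{-2}.
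\end{equation}
Then $\|z\|_\infty\preceq T^{-1/2}$. The difference $Z=U_b-V(W)$ has norms equivalent to those of $z$. The residual of $V(W)$ consists of smooth functions of $W$ times $R$, $W_{xx}$ and $W_x^2$, so $\|\mathcal R\|_{H^m_\ell}\le C_mT^{-5/4}$. Lemma~\ref{slave} gives
\begin{equation}\label{H8}
\|z\|_{H^8_\ell}\le CT^{-1/4+\epsilon},\qquad\|z_x\|_\infty\le CT^{-\epsilon/2}\ell^{-2}.
\end{equation}
This improves the last bound in \eqref{boot}.

\smallskip\noindent\emph{Step 2: Relative entropy.}
Write the planar system in conserved variables as $\mathbf U_t+\mathbf F(\mathbf U)_x=\mathbf G_x$, with $\mathbf G=(0,\nu u_x,\nu uu_x+\kappa\theta_x)$. Let $\mathbf V=\mathbf V(W)$ be the conserved profile and $\mathbf g=\mathbf U-\mathbf V$. The convex entropy $\eta=-c_p\rho\sigma$ has gradient $(*,u/\theta,-1/\theta)$. Its relative entropy $\mathsf h\approx|Z|^2$ and relative flux $\mathsf j$ satisfy the identity of Dafermos \cite{Da}:
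\[
\mathsf h_t+\mathsf j_x=-W_x\eta''[\mathbf V',\mathbf F(\mathbf U)-\mathbf F(\mathbf V)-\mathbf F'\mathbf g]-R\eta''[\mathbf V',\mathbf g]+(\eta'(\mathbf U)-\eta'(\mathbf V))\cdot\mathbf G_x.
\]
Here $\eta''$ and $\mathbf F'$ are evaluated at $\mathbf V$. Multiply by $e^{\Gamma W}\omega$, where
\[
\omega=1\qquad\text{or}\qquad\omega=\bigl(1+(|x|-C_1T)_+/T_0\bigr)^4.
\]
The second weight is to be truncated at a large height, which is then sent to infinity.

Up to cubic terms, the coefficient of $-\frac12e^{\Gamma W}\omega W_x$ is
\[
\eta''[\mathbf V',\mathbf F''(\mathbf g,\mathbf g)]+\Gamma\eta''[\mathbf g,(W-\mathbf F')\mathbf g].
\]
The second form is nonnegative with kernel $\R\mathbf V'$, because $W$ is the largest eigenvalue of $\mathbf F'$. Differentiating $\mathbf F'\mathbf V'=W\mathbf V'$ shows that the first form equals $\eta''[\mathbf V',\mathbf V']>0$ at $\mathbf g=\mathbf V'$. So the sum is positive for large $\Gamma$, whatever the strength. The cubic terms, and the term $\Gamma R\mathsf h$, are $O(T^{-5/4}\mathsf h)$.

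In the viscous term, subtract from $\mathbf G$ its value on the profile and integrate the difference by parts. This gives the dissipation $\nu Z_{u,x}^2/\theta+\kappa Z_{\theta,x}^2/\theta^2$. After Young's inequality the errors are $O((W_x^2+\omega_x^2/\omega^2)\mathsf h)$. Since $\omega_t=-C_1|\omega_x|$ and $|\omega_x|\le4\omega$, all terms with a derivative of $\omega$ have a nonpositive sum for large $C_1$. By Lemma~\ref{profile}, $\|\omega^{1/2}(R,W_{xx},W_x^2)\|_2\le CT^{-5/4}$. Thus $\mathcal H_\omega=\int e^{\Gamma W}\omega\mathsf h$ satisfies
\begin{equation}\label{re}
\mathcal H_\omega'+c_0\int\omega|Z_x^{II}|^2\le CT^{-5/4}(\mathcal H_\omega+\mathcal H_\omega^{1/2}).
\end{equation}
Also $\mathcal H_\omega(0)\le C$, because $|z(0)|\le CT_0^4|x|^{-5}$ for $|x|\ge C_1T_0$. It follows that
\begin{equation}\label{ext}
\|\langle x/T\rangle^2z\|_2\le C,\qquad\|z\|_{L^2(|x|\ge2C_1T)}\le C(T_0/T)^2.
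\end{equation}

\smallskip\noindent\emph{Step 3: Interactions.}
Let $N=4$. Integration by parts, \eqref{H8} and \eqref{ext} give
\[
\|\langle x/T\rangle\p_x^Nz\|_2^2\le C\|\langle x/T\rangle^2z\|_2\sum_{j\le2}T^{-j}\|\p_x^{2N-j}z\|_2\preceq T^{-N}.
\]
Hence $\|\p_x^Nz\|_1\preceq T^{(1-N)/2}$. Interpolating with $\|z\|_1$,
\begin{equation}\label{L1d}
\|\p_x^kz\|_1\preceq T^{-\frac k2+\frac k{2N}}\qquad(k\le N).
\end{equation}
By \eqref{q}, $\p_tz_i+\lambda_i\p_xz_i$ consists of smooth functions of $q$ times $q_{xx}$, $q_x^2$, $zq_x$, $zW_x$ and $R$. Therefore
\[
\|\p_t\p_x^kz_i+\p_x(\lambda_i\p_x^kz_i)\|_1\preceq T^{-1-\frac k2+\frac{k+2}{2N}}\qquad(k\le N-2).
\]
Suppose that $f_t+(\lambda_if)_x=S$ and $g_t+(\lambda_jg)_x=S'$, with $\lambda_i-\lambda_j\ge c_0$. The Glimm--Bony functional \cite{Bo} satisfies
\[
\frac d{dt}\iint_{x<y}|f(x)||g(y)|\,dx\,dy+c_0\|fg\|_1\le\|S\|_1\|g\|_1+\|f\|_1\|S'\|_1.
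\]
On the part of $[t,t+T]$ within the bootstrap interval, we conclude that
\begin{equation}\label{int1}
\int\|\p_x^kz_i\,\p_x^lz_j\|_1\,ds\preceq T^{-\frac{k+l}2+\frac{k+l+2}{2N}}\qquad(i\ne j,\ k,l\le N-2).
\end{equation}
For $k+l=1$ the exponent is $-1/8$. So $\|z_i\p_xz_j\|_1$ has a bounded time integral when $i\ne j$.

\smallskip\noindent\emph{Step 4: The $L^1$ estimate.}
We have $\|q_x\|_2^2\le C/T$, $\|q_x\|_1\le C$, $\|q_{xxx}\|_1\preceq T^{-9/8}$ and $\|(z,\tilde z)\|_2\|q_{xx}\|_2\preceq T^{-3/2}$. In particular $\|F_i\|_1\le C/T$. The function $\tilde z_i$ solves \eqref{qt}, with the additional source
\[
-W_xz_+-\beta^{-1}(\beta_1W_xz_-+R-d_+W_{xx})
\]
when $i=+$. Let $\omega_+=1$, $\omega_-=\omega_0=e^{\Gamma(W-c_-)}$ and $M=\sum_i\int\omega_i|\tilde z_i|$. Kato's inequality gives
\[
M'\le\sum_i\int\bigl\{\bigl((\p_t+\lambda_i\p_x)\omega_i+\omega_i\p_x\lambda_i+\p_x^2(\omega_id_i)\bigr)|\tilde z_i|+\omega_i\operatorname{sgn}(\tilde z_i)S_i\bigr\},
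\]
where $S_i$ is the source of $\tilde z_i$. In a product with $W_x$ or $z_x$, exchanging $z$ and $\tilde z$ costs at most $C/T$ in $L^1$. The terms are handled as follows.
\begin{itemize}
\item The part $W_x|\tilde z_+|$ of $\p_x\lambda_+|\tilde z_+|$ cancels the source $-W_xz_+$.
\item The self-interaction $\beta\p_xz_\pm|\tilde z_\pm|$ is $\frac\beta2\p_x(\tilde z_\pm|\tilde z_\pm|)$ up to $O(1/T)$ in $L^1$. Integrating it by parts against $\omega_\pm$ leaves $O(1/T)$.
\item The other terms containing $W_x$ in $\p_x\lambda_i$ and $S_i$ contribute at most $C\int\omega_0W_x(|\tilde z_-|+|\tilde z_0|)$, with $C$ independent of $\Gamma$. They are absorbed for large $\Gamma$, since $(\p_t+\lambda_i\p_x)\omega_i=\Gamma\omega_i((\lambda_i-W)W_x+R)$ and $\lambda_i-W\le-c_0$ for $i\ne+$.
\item What remains is $O(1/T)$ or bounded by $C\sum_{i\ne j}\|z_i\p_xz_j\|_1$.
\end{itemize}
Step 3 and $M(0)\le C$ now give $\|z\|_1\le CM+C\le C\log T$.

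\smallskip\noindent\emph{Step 5: Closing the bootstrap.}
The mass and momentum equations and \eqref{H8} give
\[
\frac d{dt}\int Z_uZ_{\rho,x}+c_0\|Z_{\rho,x}\|_2^2\le C\|Z_x^{II}\|_2^2+CT^{-2},\qquad\Bigl|\int Z_uZ_{\rho,x}\Bigr|\preceq T^{-1}.
\]
Let $\mathcal F$ be $\mathcal H_1$ plus a small multiple of this integral. By \eqref{re}, $\mathcal F'+c_0\|Z_x\|_2^2\le CT^{-1}\|Z\|_2^2+CT^{-3/2}$. For any $\Gamma$, Nash's inequality implies $\Gamma T^{-1}\|Z\|_2^2\le c_0\|Z_x\|_2^2+C_\Gamma T^{-3/2}\|Z\|_1^2$. Hence
\[
\mathcal F'+T^{-1}\mathcal F\le CT^{-3/2}\log^2T,\qquad\text{so}\qquad\|z\|_2\le CT^{-1/4}\log T.
\]
For large $T_*$, all three bounds in \eqref{boot} are improved. The local theory \cite{Ka} then gives a global smooth solution.

\smallskip\noindent\emph{Step 6: Removing the losses.}
Suppose that $\|z_x\|_\infty\le CT^{-2a}$ with $a<1/2$. Lemma~\ref{slave} with $\ell=T^a$ gives $\|z\|_{H^m_\ell}\lesssim T^{-1/4+}$ for every $m$. So $a$ can be replaced by any number below $1/8+3a/4$. By iteration, every $a<1/2$ is admissible. Step 3 can now be repeated with $N$ arbitrarily large and $\epsilon$ arbitrarily small. Together with \eqref{ext}, this proves \eqref{z}. Finally, \eqref{int} follows from \eqref{int1} and $\|f\|_\infty\le\|f_x\|_1$.
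\end{proof}

\section{Entropy and acoustic estimates}\label{s3}

From now on constants may depend on $\delta$ and $b$. We write $f\in O_s$ if $\|\p_x^kf\|_\infty\lesssim T^{-s-k/2+}$ for every $k$. Thus
\[
z\in O_{1/2},\qquad q_x,q_t\in O_1,\qquad(\p_t+\lambda_i\p_x)(q_i,z_i)\in O_{3/2},\qquad F_i\in O_2.
\]
Let $y(t,x)$ be the mass coordinate, defined by $y_x=\rho$, $y_t=-\rho u$ and $y(0,0)=0$. Since $u(t,0)\to0$, we have $y(t,0)=o(t)$.

\subsection{Localization away from the fan}

\begin{lemma}\label{loc}
On $x\ge c_-t/3$ we have $|\p_x^k(\sigma,z_-)|\lesssim T^{-1-k/2+}$ for every $k$. Moreover,
\begin{equation}\label{Gb}
\sigma W_x,\ z_-W_x\in O_2,\qquad W_x\p_xz_-\in O_{5/2},\qquad\int_t^{t+T}\|\p_x^kG_\pm\|_\infty\,ds\lesssim T^{-1-k/2+}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\in\{0,-\}$, and suppose that the source $S=F_i-G_i$ of $\tilde z_i$ satisfies $\int_t^{t+T}\|S\|_\infty\lesssim T^{-1+}$. Fix a large $t$. Put $\eta=c_-\inf\rho/16$ and $t_1=\eta't$, with $\eta'>0$ small. For $t_1\le s\le t$, define
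\[
\Phi(s,x)=\exp\bigl(-\eta_1[y(s,x)-\eta(t+s-t_1)]\bigr).
\]
Since $\lambda_i\le u$ and $\rho_x\to0$ uniformly, for small $\eta_1>0$ we have
\[
(\p_s+\lambda_i\p_x-d_i\p_x^2)\Phi=\eta_1\Phi\bigl(\eta-(\lambda_i-u)\rho-d_i\eta_1\rho^2+d_i\rho_x\bigr)\ge0.
\]
At time $t_1$, either $\Phi\ge1$ or $y\ge\eta t$. In the second case $x\ge2C_1T(t_1)$ if $\eta'$ is small, so $|\tilde z_i|\lesssim T^{-1+}$ by \eqref{z}. The maximum principle bounds $|\tilde z_i(t)|$ by $C\Phi+\int_{t_1}^t\|S\|_\infty$ plus a term $\lesssim T^{-1+}$.

For $x\ge c_-t/4$ we have $y(t,x)\ge3\eta t$, so $\Phi(t,x)\le e^{-\eta_1\eta t}$. Hence $|z_i|\lesssim T^{-1+}$ there. Interpolation on intervals of length $\sqrt T$ with a high derivative in \eqref{z} gives the derivative bounds.

This argument applies first to $i=0$, where $G_0=0$. With \eqref{W3}, it gives $\sigma W_x\in O_2$. Now $G_\pm$ is a smooth function of $q$ times $\sigma(W_x/\beta+\p_xz_+-\p_xz_-)$, so \eqref{int} gives the last bound in \eqref{Gb}. The argument therefore applies to $i=-$, and \eqref{W3} yields the remaining claims.
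\end{proof}

\subsection{One-sided bounds for both acoustic slopes}

\begin{proposition}\label{ole}
As $t\to\infty$, $\sup_x\beta\p_xq_\pm\le(1+o(1))/T$.
\end{proposition}

\begin{proof}
Put $m=\p_x\tilde q_\pm$, so that $m-\p_xq_\pm\in O_{3/2}$. Differentiating \eqref{qt} gives
\[
m_t+\lambda_\pm m_x-(d_\pm m_x)_x+\beta m^2=S,\qquad S=-\p_xG_\pm-\beta_1(W_x/\beta+\p_xz_+)\p_xz_-+O_{5/2}.
\]
By \eqref{int} and \eqref{Gb}, $\int_t^\infty\|S\|_\infty\lesssim T^{-3/2+}$. Take $t_1=t^{3/4}$. The function $1/(\beta(s-t_1))+\int_{t_1}^s\|S\|_\infty$ is a supersolution for $s>t_1$. Hence $\beta m(t)\le(t-t_1)^{-1}+o(1/t)$.
\end{proof}

\subsection{Entropy production and the exact rate}

\begin{proposition}\label{rate}
The bounds \eqref{sharp} hold for $U_b$.
\end{proposition}

\begin{proof}
Since $W_x\ge0$, Proposition~\ref{ole} gives $\p_xz_\pm\le C/T$. Therefore
\[
\|z_\pm\|_\infty^2\le2\|z_\pm\|_1\sup_x(\p_xz_\pm)_+\le CT^{-1}\log T.
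\]
With \eqref{W3}, this proves the bound for $u$ and $p$. As $\sigma$ vanishes on $U^R$, it remains to show that $\|\sigma\|_\infty\approx t^{-1/2}\log t$.

In the coordinates $(t,y)$, put $d=\kappa\rho/c_p$ and $r=\kappa/(c_p^2\theta)$. Then $u_t+p_y=\nu(\rho u_y)_y$ and
\[
\sigma_t=(d\sigma_y+rp_y)_y+P,\qquad P=\frac\rho{c_p}\Bigl(\frac{\kappa\theta_y^2}{\theta^2}+\frac{\nu u_y^2}\theta\Bigr)\ge0.
\]
So $\hat\sigma=\sigma+ru_y$ satisfies
\[
\hat\sigma_t=(d\hat\sigma_y)_y+P+N,\qquad N=r_tu_y-r_yu_t+\bigl(\nu r(\rho u_y)_y-d(ru_y)_y\bigr)_y.
\]
The Jacobian $r_tu_y-r_yu_t$ is a combination of the Jacobians of pairs $(q_i,q_j)$ with $i\ne j$. Each of these contains a derivative of $q_-$ or $q_0$, that is, a derivative of $z$. By \eqref{z},
\[
\|N\|_1\lesssim T^{-3/2+},\qquad\|P\|_1\le C/T,\qquad\|(P,N)\|_\infty\lesssim T^{-2+}.
\]
Aronson's theorem \cite{Ar} states that the fundamental solution $\mathcal K$ of $\p_t-\p_y(d\p_y)$ satisfies
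\[
C^{-1}e^{-C|y-y'|^2/(t-s)}\le\sqrt{t-s}\,\mathcal K(t,y;s,y')\le Ce^{-|y-y'|^2/(C(t-s))},
\]
where $C$ depends only on the upper and lower bounds of $d$. Split Duhamel's formula at $t/2$. The initial datum and $N$ contribute $O(t^{-1/2})$ to $\hat\sigma$, and $P$ contributes $O(t^{-1/2}\log t)$.

For large $s$, the velocity increases by at least $\delta/(\gamma+1)$ across $0\le x\le2(c_-+\delta)s$. The Cauchy--Schwarz inequality gives $\int_{|y|\le Cs}P(s,y)\,dy\ge c_0/s$. Using $P\ge0$ and keeping only the times $s\le\sqrt t$, we find
\[
\hat\sigma(t,0)\ge\frac{c_0}{\sqrt t}\int_C^{\sqrt t}\frac{ds}s-\frac C{\sqrt t}.
\]
Since $\hat\sigma-\sigma\in O_1$, the proof is complete.
\end{proof}

\section{Multidimensional weighted energy estimates}\label{s4}

Let $\mathcal S(t,s)$ be the solution operator of \eqref{NSF} linearized at $U_b$. Fix $0<\epsilon\le1/100$ and put
\[
\ell=T^{1/2-\epsilon},\qquad L=T^{1/2+\epsilon}.
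\]

\begin{proposition}\label{lin}
For $0\le s\le t$, $\|\mathcal S(t,s)F\|_{H^1_{\ell(t)}}\le C_\epsilon T(t)^{5\epsilon}\|F\|_{H^1_{\ell(s)}}$.
\end{proposition}

On bounded time intervals this is the usual energy estimate. We may therefore assume that $s$ is large, and by density that $F$ is smooth. In this section $u,\varpi,c,\sigma$ refer to $U_b$, $E=e^\sigma$, and a prime on a function of $(t,x_1)$ denotes $\p_1$.

\subsection{The corrected equations and their dual}

Passing to the variables $Y=(\phi,\psi,\zeta)$ changes $H^1_\ell$ norms by bounded factors. In \eqref{corr}, take $k_0=(\mu+\lambda_v)/\rho$. Put $d_1=2\alpha d_0+k_0>0$ and $d_2=\mu/\rho$. Call an operator $\sum_{j\le3}a_j\nabla^j$ \emph{negligible} if $a_j\in O_{(3-j)/2}$. Let $D=\p_t+u\p_1$.

By \eqref{pus} and \eqref{corr}, the components of $\tilde Y=Y+KY$ satisfy
\begin{equation}\label{fw}
\left\{\begin{aligned}
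&D\tilde\phi+c\Div\tilde\psi+\varpi'\tilde\psi_1+\alpha u'\tilde\phi=d_1\Delta\tilde\phi,\\
&D\tilde\psi+cE\nabla\tilde\phi+(u'\tilde\psi_1+\alpha E\varpi'\tilde\phi+cE\varpi'\tilde\zeta)e_1=d_2\Delta\tilde\psi,\\
&D\tilde\zeta+\sigma'\tilde\psi_1=d_0\Delta\tilde\zeta,
\end{aligned}\right.
\end{equation}
up to negligible operators applied to $Y$. Indeed, every omitted term is of one of the types $O_0\nabla^3Y$, $O_{1/2}\nabla^2Y$, $O_1\nabla Y$, $O_{3/2}Y$.

Put $\sD=-D$ and $v_\perp=v-v_1e_1$. Let $h=(f,v,g)$ solve the uniformly parabolic backward system
\begin{equation}\label{dual}
\left\{\begin{aligned}
&\sD f=c\Div v+(1-\alpha)u'f+d_1\Delta f,\\
&\sD v=cE\nabla f+u'v_\perp-\bigl((1-\alpha)\varpi'f+\sigma'g\bigr)e_1+d_2\Delta v,\\
&\sD g=u'g-c\varpi'v_1+d_0\Delta g.
\end{aligned}\right.
\end{equation}
We use $c'=\alpha\varpi'$, $E-1\in O_{1/2}$ and $DE\in O_{3/2}$. Integration by parts then gives, for a negligible operator $\mathcal N$,
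\begin{equation}\label{pair}
\frac d{dt}\int\bigl(\tilde\phi f+E^{-1}\tilde\psi\cdot v+\tilde\zeta g\bigr)\,dx=\int\mathcal NY\cdot h\,dx.
\end{equation}

\subsection{The spatial weights}

Let $\Gamma\ge1$ be a large constant depending on $\epsilon$. Define
\begin{gather*}
m_\pm=(z_\pm')^2+T(q_\pm'')^2,\qquad\Psi_\pm=T^{5/4}\int_{-\infty}^{x_1}m_\pm,\\
\chi=\exp(-\Gamma W-\Psi_++\Psi_-),\qquad\Lambda=\bigl(T^{-4\epsilon}+\Gamma(W-c_-)\bigr)^{-1}.
\end{gather*}
We have $(\p_t+\lambda_\pm\p_1)z_\pm'\in O_2$ and $(\p_t+\lambda_\pm\p_1)q_\pm''\in O_{5/2}$. Also $\|z'\|_1+T^{1/2}\|q''\|_1\lesssim T^{-1/2+}$. Hence $\|m_\pm\|_1\lesssim T^{-3/2+}$ and $\|\p_tm_\pm+(\lambda_\pm m_\pm)'\|_1\lesssim T^{-5/2+}$. It follows that
\begin{equation}\label{Psi}
0\le\Psi_\pm\le C,\qquad0\le\Psi_\pm'\lesssim T^{-3/4+},\qquad|\sD\Psi_\pm\mp c\Psi_\pm'|\lesssim T^{-5/4+}.
\end{equation}
Since $\sD W-cW'\in O_{3/2}$, we also have
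\begin{equation}\label{Lam}
\chi\approx1,\qquad c_0\le\Lambda\le T^{4\epsilon},\qquad|\Lambda'|\le CT^{-3/4}\Lambda,\qquad\sD\Lambda\le-\Gamma cW'\Lambda^2+CT^{-5/4}\Lambda.
\end{equation}
On $x_1\le c_-t/2$, \eqref{W3} gives $\Lambda^{-1/2}\le CT^{-2\epsilon}$. Using Lemma~\ref{loc} on the complement, we obtain
\begin{equation}\label{sig}
\Lambda^{-1/2}(|\sigma'|+L|\sigma''|)\lesssim T^{-1-\epsilon+}.
\end{equation}

\subsection{The dual energy inequality}

\begin{lemma}\label{de}
For large $s$ and all $t\ge s$, solutions of \eqref{dual} satisfy
\[
\sup_{[s,t]}\|h\|_{H^1_L}^2+\int_s^tL^2\|\nabla^2h\|_2^2\le CT(t)^{5\epsilon}\|h(t)\|_{H^1_{L(t)}}^2.
\]
\end{lemma}

\begin{proof}
Let $\Omega_i=\p_1v_i-\p_iv_1$ for $2\le i\le n$, and put
\begin{align*}
\mathsf e(h)&=Ef^2+|v|^2+\Lambda g^2,&\be&=\mathsf e(h)+L^2\Bigl(\sum_j\mathsf e(\p_jh)+|\Omega|^2\Bigr),\\
P_\pm(h)&=(f\mp v_1)^2+|v_\perp|^2+\Lambda g^2,&\bP_\pm&=P_\pm(h)+L^2\Bigl(\sum_jP_\pm(\p_jh)+|\Omega|^2\Bigr).
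\end{align*}
Set $\cE=\int\chi\be$, $\cD=L^2\sum_{j,l}\int\chi\mathsf e(\p_j\p_lh)$ and $h_\pm=(f\pm v_1)/\sqrt2$. Write $h$ in the orthonormal coordinates $(h_+,h_-,v_\perp,g)$. Then $\bP_\pm$ controls every component of $(h,L\nabla h)$ except $h_\pm$ and $L\p_1h_\pm$, with weight $\Lambda$ on $g$. The term $|\Omega|^2$ is what provides control of $\nabla_\perp h_\pm$. We call a term \emph{harmless} if, for each $\eta>0$, it is at most $\eta\cD+C_\eta T^{-1-\epsilon/2}\cE$.

Suppose that $\sD f=c\Div v+S_f$, $\sD v=cE\nabla f+S_v$ and $\sD g=S_g$. Then
\begin{equation}\label{id}
\begin{aligned}
-\frac d{dt}\int\chi\mathsf e(h)=\int\bigl\{&(\sD\chi-u'\chi)\mathsf e(h)-2(\chi cE)'fv_1+\chi(f^2\sD E+g^2\sD\Lambda)\\
&+2\chi(EfS_f+v\cdot S_v+\Lambda gS_g)\bigr\}.
\end{aligned}
\end{equation}
Apply this to $h$ and to each $\p_jh$. The source for $\p_jh$ is $\p_jS+\delta_{j1}\bigl(u'\p_1h+(c'\Div v,(cE)'\nabla f,0)\bigr)$. For $\Omega$, use
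\begin{equation}\label{Om}
\sD\Omega_i=\bigl((cE)'+(1-\alpha)\varpi'\bigr)\p_if+2u'\p_1v_i+u''v_i+\sigma'\p_ig+d_2\Delta\Omega_i+d_2'\Delta v_i.
\end{equation}
We sort the resulting terms of $-d\cE/dt$ into four groups.

\smallskip\noindent\emph{1. Diffusion.}
The diffusion is diagonal, and the logarithmic $x_1$-derivatives of $\chi,E,\Lambda,d_i$ are $\lesssim T^{-3/4+}$. It therefore contributes $-c_0\cD$ plus harmless terms.

\smallskip\noindent\emph{2. Derivatives of the weights.}
The term with $\sD E$ is harmless. By \eqref{Psi} and \eqref{Lam}, the terms with $\sD\chi$, $\chi'$, $\sD\Lambda$ and $\sD(L^2)$ contribute, up to harmless errors, at most
\begin{equation}\label{good}
\begin{aligned}
-\int\chi\Bigl\{&c(\Gamma W'+T^{5/4}m_+)\bP_++cT^{5/4}m_-\bP_-\\
&+\Gamma cW'\Lambda^2(g^2+L^2|\nabla g|^2)+\frac{1+2\epsilon}TL^2\sum_j\mathsf e(\p_jh)\Bigr\}.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{3. The acoustic gradients.}
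These are the terms with $u',\varpi',c',u'',\varpi''$. Replacing $E$ by $1$ in them is harmless, and so is the term with $c'\varpi'$. Express them through $q_\pm'$ and $q_\pm''$, and recall that $q_+'=W'/\beta+z_+'$ and $q_-'=z_-'$. Note that $|z_\pm'|+L|q_\pm''|\le CT^\epsilon\sqrt{m_\pm}$.

First consider the terms coupling $g$ to $v_1$, namely
\[
-2\chi\Lambda c\bigl(\varpi'gv_1+L^2\varpi'\nabla g\cdot\nabla v_1+L^2\varpi''v_1\p_1g\bigr).
\]
The part containing $W'$ is at most $\chi\Gamma cW'\Lambda^2(g^2+L^2|\nabla g|^2)+C\Gamma^{-1}\chi W'\be$. The rest is at most $C\chi T^{3\epsilon}\sum_\pm(m_\pm\be\bP_\pm)^{1/2}$.

The other terms have the form $\chi\sum_\pm(q_\pm'Q_\pm+Lq_\pm''\hat Q_\pm)$. Here $Q_\pm,\hat Q_\pm$ are quadratic forms in $(h,L\nabla h)$, bounded by $C\be$ with $C$ independent of $\Gamma$. On the kernel of $\bP_\pm$ we have $v_1=\pm f$, $\p_1v_1=\pm\p_1f$, and all other components vanish. By \eqref{dual} and \eqref{id}, the whole sum, without the factor $\chi$, reduces there to
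\[
\lambda_\pm'\bigl(L^2(\p_1h_\pm)^2-h_\pm^2\bigr)+(1-\alpha)\bigl\{q_\mp'\bigl(h_\pm^2+L^2(\p_1h_\pm)^2\bigr)+L^2q_\mp''h_\pm\p_1h_\pm\bigr\}.
\]
Reading off the coefficients of $q_\pm'$ and $q_\pm''$, we get
\[
\bigl|Q_\pm-\beta\bigl(L^2(\p_1h_\pm)^2-h_\pm^2\bigr)\bigr|+|\hat Q_\pm|\le C(\be\bP_\pm)^{1/2}.
\]
So all off-diagonal errors are bounded by
\[
C\chi W'(\be\bP_+)^{1/2}+C\chi T^{3\epsilon}\sum_\pm(m_\pm\be\bP_\pm)^{1/2}.
\]
The first line of \eqref{good} absorbs them and leaves $C\chi(\Gamma^{-1}W'+T^{-5/4+6\epsilon})\be$. Choose $\Gamma$ so that the terms with $\Gamma^{-1}W'$ add up to at most $\epsilon\cE/(2T)$.

For the diagonal terms, Proposition~\ref{ole} gives
\[
\sum_\pm\beta q_\pm'L^2(\p_1h_\pm)^2\le\frac{1+\epsilon}TL^2\bigl((\p_1f)^2+(\p_1v_1)^2\bigr).
\]
This is cancelled by the last term of \eqref{good}, since $E\to1$ uniformly. In $-\sum_\pm\beta q_\pm'h_\pm^2$, the part $-W'h_+^2$ is nonpositive. The remaining part is integrated by parts:
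\begin{equation}\label{ibp}
\Bigl|\int\chi z_\pm'h_\pm^2\Bigr|\le C\|z\|_\infty\bigl(L^{-1}+\|\chi'\|_\infty\bigr)\cE\lesssim T^{-1-\epsilon+}\cE.
\end{equation}
It is therefore harmless.

\smallskip\noindent\emph{4. The entropy gradient.}
The terms containing $g$ are harmless by \eqref{sig}. The term $-2\chi cE\sigma'fv_1$ is harmless by the argument for \eqref{ibp}. The identities for $\p_jh$ leave
\[
2L^2\chi cE\sigma'(\p_1v\cdot\nabla f-\nabla v_1\cdot\nabla f)=2L^2\chi cE\sigma'\,\Omega\cdot\nabla_\perp f,
\]
and \eqref{Om} contributes the same amount. Their sum is almost a time derivative. Put
\[
I=L^2\int\chi\sigma'\,\Omega\cdot v_\perp,\qquad\text{so that}\qquad|I|\le CL\|\sigma'\|_\infty\cE=o(1)\cE.
\]
We have $\sD v_\perp=cE\nabla_\perp f+u'v_\perp+d_2\Delta v_\perp$. Since $\sD\sigma'\in O_2$, also $|\sD(L^2\chi\sigma')|\lesssim L^2T^{-7/4+}$. Use \eqref{Om}, and integrate its term $d_2\Delta\Omega$ by parts once. This gives
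\[
\Bigl|-\frac{dI}{dt}-L^2\int\chi cE\sigma'\,\Omega\cdot\nabla_\perp f\Bigr|\le CT^{-5/4+2\epsilon}\cE+CT^{-1+2\epsilon}(\cE\cD)^{1/2},
\]
which is harmless.

\smallskip
Collecting the four groups, we find for large $T$ that
\[
-\frac d{dt}(\cE-4I)+c_0\cD\le\frac\epsilon T(\cE-4I).
\]
Integrate backward from $t$, and use $c_0\|h\|_{H^1_L}^2\le\cE\le CT^{4\epsilon}\|h\|_{H^1_L}^2$.
\end{proof}

\subsection{Control of the $L^2$ norm}

\begin{proof}[Proof of Proposition~\ref{lin}]
Fix $t_*>s$. Put $M_0=\|Y(s)\|_{H^1_{\ell(s)}}$ and $M=\sup_{[s,t_*]}T^{-5\epsilon}\|Y\|_{H^1_\ell}$. In \eqref{pair}, integrate by parts until at most one derivative falls on $Y$. Since $\ell L=T$,
\[
\Bigl|\int\mathcal NY\cdot h\Bigr|\le CT^{-1+\epsilon}\|Y\|_{H^1_\ell}\bigl(L\|\nabla^2h\|_2+T^{-1/2+\epsilon}\|h\|_{H^1_L}\bigr).
\]
Integrate over $[s,t]$ and apply Lemma~\ref{de} with arbitrary terminal data at $t\le t_*$. Multiplication by $E^{\pm1}$ is bounded on $H^1_L$, and $\|KY\|_2\le C\ell^{-1}\|Y\|_{H^1_\ell}$. Hence
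\[
\|Y(t)\|_{H^{-1}_L}\le CT^{5\epsilon/2}\bigl(M_0+T(s)^{-1/4}M\bigr).
\]
Next, $\|Y\|_2^2\le\|Y\|_{H^{-1}_L}\|Y\|_{H^1_L}\le T^{2\epsilon}\|Y\|_{H^{-1}_L}\|Y\|_{H^1_\ell}$. Lemma~\ref{slave} with $m=1$ and $\varsigma=-5\epsilon$ now yields
\[
M^2\le CM_0^2+C\bigl(M_0+T(s)^{-1/4}M\bigr)M.
\]
For large $s$ this gives $M\le CM_0$.
\end{proof}

\begin{corollary}\label{trans}
Let $\mathcal X=L^2\cap L^1_\perp L^2_1$. For $0\le s\le t$,
\[
\|\mathcal S(t,s)F\|_2\le C_\epsilon T(t)^{7\epsilon-(n-1)/4}\bigl(\|F\|_{\mathcal X}+\ell(s)\|\nabla F\|_{\mathcal X}\bigr).
\]
\end{corollary}

\begin{proof}
The operator $J=(1-\ell(t)^2\Delta_\perp)^{-1/2}$ commutes with $\mathcal S(t,s)$. Therefore
\[
\|\mathcal S(t,s)F\|_2\le\|\mathcal S(t,s)JF\|_{H^1_{\ell(t)}}\le CT(t)^{5\epsilon}\|JF\|_{H^1_{\ell(s)}}.
\]
Take the Fourier transform in $x_\perp$ and split at $|\xi_\perp|=1$. With $\ell=\ell(t)$,
\[
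\|JG\|_2^2\le C\|G\|_{L^1_\perp L^2_1}^2\int_{|\xi_\perp|\le1}\frac{d\xi_\perp}{1+\ell^2|\xi_\perp|^2}+\ell^{-2}\|G\|_2^2\le C\ell^{1-n}\log T\,\|G\|_{\mathcal X}^2.
\]
Apply this to $G=F$ and $G=\nabla F$.
\end{proof}

\section{Global stability and decay}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
By the local theory (\cite{Ka}; see also \cite[Lemma 7.1]{DHLX}), there is a unique solution in the stated class on some time interval. It continues as long as $\|Z\|_{H^3}$ stays bounded and $U$ stays in a compact set of positive states.

Take $\epsilon=1/200$ and $\ell=T^{1/2-\epsilon}$. Work on an interval where $\|Z\|_\infty$ is less than half of $\inf\min\{\rho_b,\theta_b\}$ and $\|\nabla Z\|_\infty\le1/T$. There $Z$ solves the linearized equation with a source $\mathcal Q$. This source is a sum of terms
\[
a\,Z\nabla Z,\qquad a\,Z\nabla^2Z,\qquad a\,\nabla Z\nabla Z,\qquad\ell^{-2}a\,ZZ,
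\]
with $|a|+\ell|\nabla a|\le C$. In $\mathcal Q$ and $\nabla\mathcal Q$, one of the two factors $Z$ always carries at most one derivative. For $j\le1$, Sobolev's inequality at the scale $\ell$ gives
\begin{equation}\label{sob}
\ell^j\|\nabla^jZ\|_\infty\le C\ell^{-n/2}\|Z\|_{H^3_\ell},\qquad\ell^j\|\nabla^jZ\|_{L^2_\perp L^\infty_1}\le C\ell^{-1/2}\|Z\|_{H^3_\ell}.
\end{equation}
Consequently,
\[
\|\mathcal Q\|_{H^1_\ell}\le C\ell^{-1-n/2}\|Z\|_{H^3_\ell}^2,\qquad\|\mathcal Q\|_{\mathcal X}+\ell\|\nabla\mathcal Q\|_{\mathcal X}\le C\ell^{-3/2}\|Z\|_{H^3_\ell}^2.
\]
Put $\mathcal J(t)=\int_0^t\ell^{-r}\|Z\|_{H^3_\ell}^2\,ds$, with $r=5/2$ in case (I) and $r=3/2$ in case (II). Apply Duhamel's formula, using Proposition~\ref{lin} in case (I) and Corollary~\ref{trans} in case (II). This gives $\|Z(t)\|_2\le CT^{7\epsilon-\vartheta}(N_0+\mathcal J(t))$. Lemma~\ref{slave} with $m=3$ upgrades this to
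\begin{equation}\label{fin}
\|Z(t)\|_{H^3_\ell}\le CT^{7\epsilon-\vartheta}\bigl(N_0+\mathcal J(t)\bigr).
\end{equation}
In both cases $r/2+2\vartheta\ge5/4$. Hence $\mathcal J'\le CT^{-5/4+17\epsilon}(N_0+\mathcal J)^2$, and $\mathcal J\le CN_0^2$ if $\varepsilon_*$ is small. By \eqref{sob} and \eqref{fin},
\[
\|Z\|_\infty\le CN_0T^{-3/4+9\epsilon},\qquad\|\nabla Z\|_\infty\le CN_0T^{-5/4+10\epsilon}.
\]
These bounds improve the assumptions, so the solution is global.

Now let $\epsilon<1/200$ be arbitrary. The new $\ell$ exceeds the old one by a factor of at most $T^{1/200}$. So the new integrand of $\mathcal J$ is at most $CN_0^2T^{-5/4+23/200}$, which is still integrable. Thus \eqref{fin} holds for every small $\epsilon$, with $\mathcal J\le CN_0^2$ and with the same $\varepsilon_*$. Interpolation and \eqref{sob} give \eqref{decay}. Finally, $\|Z\|_\infty=o(t^{-1/2})$, so \eqref{sharp} follows from Proposition~\ref{rate}.
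\end{proof}

\end{document}
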